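# Hadamard matrices with prescribed spectra, and complete morphisms of Butson classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egan, Ó Catháin and Swartz constructed a Hadamard matrix of order $2^{2^{t-1}-1}$ whose normalisation has minimal polynomial $x^{2^t}+1$. We construct one of order $2^t$, which is optimal for $t\ge3$. We then determine all polynomials $f$ such that infinitely many powers of $f$ are characteristic polynomials of normalised Hadamard matrices. In particular, the cyclotomic polynomial $\Phi_k$ occurs infinitely often as a minimal polynomial exactly when $k$ is not squarefree and $k\neq4$. Finally, for every even $\ell$, we determine the $k$ for which a complete morphism $\mathrm{BH}(n,k)\to\mathrm{BH}(mn,\ell)$ exists.

## 1. Introduction

Call a real orthogonal matrix $U$ of order $n$ *flat* if all its entries are $\pm n^{-1/2}$, that is, if $\sqrt n\,U$ is a Hadamard matrix. A *Hadamard order* is the order of such a matrix.

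Let $\mu_k$ be the group of $k$th roots of unity. Let $\mathrm{BH}(n,k)$ be the set of $n\times n$ matrices $H$ over $\mu_k$ with $HH^*=nI$. Following [EO2], a *complete morphism* $\mathrm{BH}(n,k)\to\mathrm{BH}(mn,\ell)$ is a map from $\mu_k$ to $m\times m$ matrices over $\mu_\ell$ whose entrywise application sends $\mathrm{BH}(n,k)$ into $\mathrm{BH}(mn,\ell)$ for every $n$.

### Previous results

Egan, Ó Catháin and Swartz [EOS] constructed, for each $t\ge2$, a flat matrix of order $2^{2^{t-1}-1}$ with minimal polynomial $\Phi_{2^{t+1}}=x^{2^t}+1$ over $\mathbb Q$. All its odd powers are flat. I know of no later improvement of this order. Flat matrices with minimal polynomial $\Phi_k$ were also known for $k=6$ [CCL], for $k=12$ [EO1], and for Fermat primes $k$ (Gow; see [EO1]). Further examples follow from these by signs and Kronecker products.

The motivation in [EOS] was to construct complete morphisms. Östergård and Paavola [OP] and Ó Catháin and Swartz [OS] constructed them whenever every prime divisor of $k$ divides $\ell$. Recently Egan and Ó Catháin [EO2] showed that the block sizes in those constructions are optimal. They also proved the necessary condition

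$$(*)\qquad\text{every prime divisor of $k$ is a sum of prime divisors of $\ell$, with repetition allowed.}$$

By computer search they found a complete morphism $\mathrm{BH}(n,7)\to\mathrm{BH}(6n,6)$, the first to eliminate a prime from the alphabet.

### New results

**Theorem A.**

(a) For every $t\ge2$ there is a flat matrix of order $2^t$ with minimal polynomial $x^{2^t}+1$, all of whose odd powers are flat. More generally, there is one of order $4m$ for every Hadamard order $m$ divisible by $2^{t-2}$.

(b) Let $t\ge3$ and let $U$ be flat of order $n$. If some eigenvalue of $U$ is a primitive $2^{t+1}$th root of unity, then $n\ge2^t$. If all are, then $2^t\mid n$.

For $t=4,5,6$ this replaces the orders $2^7,2^{15},2^{31}$ by $16,32,64$. If the Hadamard conjecture holds, then for $t\ge4$ the possible orders are exactly the multiples of $2^t$.

**Theorem B.** Let $f\in\mathbb R[x]$ be monic of degree $d\ge1$. Infinitely many powers of $f$ are characteristic polynomials of flat matrices if and only if

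1. all roots of $f$ lie on the unit circle;
2. $D^{d/2}f(x/\sqrt D)\in\mathbb Q[x]$ for some positive integer $D$;
3. the roots of $f$, with multiplicity, sum to zero;
4. $f$ is not a power of $x^2+1$.

**Corollary.**

(a) $\Phi_k$ is the minimal polynomial of infinitely many flat matrices if and only if $k$ is not squarefree and $k\ne4$.

(b) A complex number is an eigenvalue of a flat matrix if and only if it is algebraic and all its conjugates have modulus $1$.

(c) The weak limits of eigenvalue distributions of flat matrices, as the order tends to infinity, are exactly the conjugation-invariant probability measures on the unit circle with mean zero.

**Theorem C.** Let $\ell$ be even. A complete morphism $\mathrm{BH}(n,k)\to\mathrm{BH}(mn,\ell)$ exists for some $m$ if and only if $(*)$ holds. In particular, for every $k$ there is a complete morphism $\mathrm{BH}(n,k)\to\mathrm{BH}(mn,6)$.

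The matrices of [EOS] are equivalent to Sylvester matrices, and I make no such claim here. The orders produced in Theorems B and C are very large and have not been optimised.

## 2. Proof of Theorem A

Put $G=\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}$, so that $G=G^T=G^{-1}$. For square matrices $X,Y$ of equal order,

$$G\begin{pmatrix}0&X\\Y&0\end{pmatrix}G=\frac12\begin{pmatrix}X+Y&Y-X\\X-Y&-X-Y\end{pmatrix}.\tag{1}$$

**(a)** Let $L$ be flat of order $m$, and let $P$ be a signed permutation matrix of order $m$. Define

$$X=\begin{pmatrix}PL&0\\0&L\end{pmatrix},\qquad Y=\begin{pmatrix}0&L^T\\L^T&0\end{pmatrix},\qquad U=G\begin{pmatrix}0&X\\Y&0\end{pmatrix}G .$$

Then $U$ is orthogonal of order $4m$, and $N=XY=\begin{pmatrix}0&P\\I&0\end{pmatrix}$ is a signed permutation matrix. We have

$$\det(xI-U)=\det(x^2I-N)=\det(x^4I-P),$$

$$U^{2j+1}=G\begin{pmatrix}0&N^jX\\YN^j&0\end{pmatrix}G .$$

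One of $N^jX$ and $YN^j$ is block diagonal and the other is block antidiagonal. Their nonzero blocks are flat of order $m$. Hence all entries of $N^jX\pm YN^j$ are $\pm m^{-1/2}$, and by (1) every odd power of $U$ is flat.

If $2^{t-2}\mid m$, take $P$ to be a direct sum of companion matrices of $x^{2^{t-2}}+1$. The characteristic polynomial of $U$ is then a power of $x^{2^t}+1$. As $U$ is diagonalisable, its minimal polynomial is $x^{2^t}+1$. Sylvester's matrices allow $m=2^{t-2}$.

**(b)** By Capelli's theorem, $x^{2^t}-a$ is irreducible over $\mathbb Q$ unless $a=b^2$ or $a=-4b^4$ with $b\in\mathbb Q$. For $t\ge3$ the number $n^{2^{t-1}}$ is a fourth power, so $x^{2^t}+n^{2^{t-1}}$ is irreducible. Under the first hypothesis this polynomial divides the characteristic polynomial of the integer matrix $\sqrt n\,U$. Under the second, that characteristic polynomial is a power of it. ∎

## 3. Tools

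Every positive integer divides arbitrarily large Hadamard orders, by Paley's construction and Dirichlet's theorem.

A *weighing matrix of weight $w$* is a square $\{0,\pm1\}$-matrix $W$ with $WW^T=wI$. Symmetric ones exist for every weight $w\ge1$: start from $(1)$ and iterate the standard step $W\mapsto\begin{pmatrix}W&I\\I&-W\end{pmatrix}$.

The first lemma is the familiar four-square trick.

**Lemma 1.** Let $D$ be a positive integer, and let $g\in\mathbb Q[x]$ be monic with all roots of modulus $\sqrt D$. There is a rational matrix $A$ with $A^TA=DI$ and characteristic polynomial $g^4$.

*Proof.* Let $T$ be the direct sum of the companion matrices of the irreducible factors of $g$, with multiplicity. Then $T/\sqrt D$ is diagonalisable with eigenvalues of modulus $1$, so it is similar over $\mathbb R$ to an orthogonal matrix. The rational linear system $Q=Q^T$, $T^TQT=DQ$ therefore has a positive definite real solution. By density it has a positive definite rational solution.

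After a rational change of basis, $Q=\operatorname{diag}(q_i)$. Writing $q_i$ as a sum of four rational squares, quaternion multiplication gives a rational $4\times4$ matrix $C_i$ with $C_i^TC_i=q_iI$. Put $C=\bigoplus C_i$ and $A=C(T\otimes I_4)C^{-1}$. ∎

If the $O_i$ are orthogonal matrices of a common order, the block matrix $(A_{ij}O_iO_j^T)$ is orthogonally similar to $A\otimes I$. The next lemma lets us use this to change the sizes of entries.

**Lemma 2.** Let $J$ be a finite set with $|J|\ge2$.

(a) Let subsets $T_1,\dots,T_p\subseteq J$ be given, with positive integer weights $u_1,\dots,u_p$. Let $u(i,j)$ be the product of the weights of the sets that separate $i$ from $j$. There are orthogonal matrices $O_i$ $(i\in J)$ of a common order such that all nonzero entries of $O_iO_j^T$ are $\pm u(i,j)^{-1/2}$.

(b) Let positive integers $a_{ij}=a_{ji}$ $(i\ne j)$ be given. There are orthogonal matrices $O_i$ of a common order and a positive integer $M$ such that, for $i\ne j$, all nonzero entries of $O_iO_j^T$ are $\pm1/(Ma_{ij})$.

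*Proof.* (a) Let $V_\nu$ be a weighing matrix of weight $u_\nu$. Let $O_i$ be the Kronecker product whose $\nu$th factor is $V_\nu/\sqrt{u_\nu}$ if $i\in T_\nu$, and the identity of the same order otherwise. The $\nu$th factor of $O_iO_j^T$ is $V_\nu/\sqrt{u_\nu}$ or its transpose if $T_\nu$ separates $i$ from $j$. Otherwise it is the identity.

(b) Write $a_e=a_{ij}$ for $e=\{i,j\}$, and let $\Lambda=\prod_ea_e$. Apply (a), giving each singleton $\{i\}$ the weight $\prod_{e\ni i}a_e$ and each pair $e$ the weight $\Lambda/a_e$. For $e=\{i,j\}$,

$$u(i,j)=a_e^2\prod_{|e'\cap e|=1}\Bigl(a_{e'}\cdot\frac{\Lambda}{a_{e'}}\Bigr)=a_e^2\Lambda^{2(|J|-2)}.$$

Take $M=\Lambda^{|J|-2}$. ∎

**Gluing.** Partition the rows of a matrix $B$ into classes whose sizes are Hadamard orders, and do likewise for the columns. For each class $c$ choose a Hadamard matrix $K_c$ with columns $k_i$ $(i\in c)$. Multiply $B$ on the left by $\bigoplus K_c/\sqrt{|c|}$, and on the right by the transpose of the corresponding matrix for the columns. The block of the row class $c$ and the column class $c'$ becomes

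$$\frac1{\sqrt{|c||c'|}}\sum_{i\in c,\ j\in c'}B_{ij}\,k_ik_j^T.\tag{2}$$

Each $k_ik_j^T$ is a $\pm1$-matrix. Two of them belonging to different positions of one block are orthogonal in the trace inner product, so they agree in exactly half of their entries. If the same classes and matrices $K_c$ are used for rows and columns, gluing is an orthogonal similarity.

Rank-one blocks of this kind are familiar from Kharaghani's construction [K] and Craigen's weaving [C].

## 4. Proof of Theorem B

### Necessity

Suppose that $f^m$ is the characteristic polynomial of a flat matrix $U$ of order $n=md$. Condition 1 is clear. The monic polynomial $n^{d/2}f(x/\sqrt n)$ has a rational $m$th power and so is rational, which gives condition 2.

If $\tau$ is the sum of the roots of $f$, then

$$m|\tau|=|\operatorname{tr}U|\le\sqrt{md}.\tag{3}$$

This bounds $m$ unless $\tau=0$. Finally, $U^2=-I$ would give $U^T=-U$ and hence a zero diagonal, which proves condition 4.

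### Sufficiency

Assume conditions 1–4. Call a real square matrix $A$ an *$f$-matrix* if $AA^T=\kappa I$ with $\kappa>0$ and the characteristic polynomial of $A/\sqrt\kappa$ is a power of $f$. This property is preserved by positive scaling, transposition, orthogonal similarity, and direct sums with equal $\kappa$. We need arbitrarily large $f$-matrices with entries $\pm1$.

A weighing matrix $W$ is *undirected* if $|W_{ij}|=|W_{ji}|$ for all $i,j$. Its support is then a graph, with loops at the nonzero diagonal entries.

**Step 1.** *There is a weighing $f$-matrix $W$ with zero diagonal, and there are signs $\eta_i$, such that $W_{ji}=\eta_i\eta_jW_{ij}$. Every vertex $i$ has the same positive number of neighbours $j$ with $\eta_j=\eta_i$.*

Lemma 1 gives a rational $f$-matrix $A_1$, and $\operatorname{tr}A_1=0$ by condition 3. Taking a direct sum of copies, we may assume that its order $h$ is the order of a Hadamard matrix $K$. The vectors

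$$v_{ab}=h^{-1/2}\sum_{i\in\mathbb Z_h}K_{ai}\,e_i\otimes e_{i+b}\qquad(a,b\in\mathbb Z_h)$$

form an orthonormal basis, the shift-and-multiply basis of [W]. For every $h\times h$ matrix $B$, all diagonal entries of $B\otimes I$ in this basis equal $(\operatorname{tr}B)/h$.

Write the matrix of $A_1\otimes I$ in this basis as $S+R$, with $S$ symmetric and $R$ skew-symmetric. Both are rational. By the preceding observation, $S$ has zero diagonal and $S^2$ has constant diagonal. This constant is positive, because $S\ne0$ by condition 4. Now

$$A=\begin{pmatrix}S&R\\R&S\end{pmatrix}=G\bigl((S+R)\oplus(S+R)^T\bigr)G$$

is an $f$-matrix with zero diagonal. Put $\eta_i=1$ on the first half of the indices and $\eta_i=-1$ on the second half. Then $A_{ji}=\eta_i\eta_jA_{ij}$, and $\sum_{j:\eta_j=\eta_i}A_{ij}^2$ is positive and independent of $i$.

Scale $A$ to be integral, and apply Lemma 2(b) with $a_{ij}=\max(1,|A_{ij}|)$. The matrix $W=(MA_{ij}O_iO_j^T)$, with the sign $\eta_i$ throughout block $i$, has the stated properties.

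**Step 2.** *There are undirected weighing $f$-matrices $W_0,W_1$ of equal weight such that $W_0$ has no loop and $W_1$ has at least one.*

Let $\Gamma$ be the graph of $W$. It is $w$-regular, where $w$ is the weight. Call $\eta_i\eta_j$ the *type* of the edge $ij$, and fix an edge $xy$ of type $+1$. We shall glue copies of $\Gamma$ so that the two ends of this edge acquire the same neighbours, and then use (1) to create loops.

A common neighbour of $x$ and $y$ is joined to both by edges of the same type. Apart from $x$ and $y$ themselves, let $x_1,\dots,x_p$ be the vertices adjacent to $x$ but not $y$, and let $y_1,\dots,y_p$ be those adjacent to $y$ but not $x$. By Step 1 these lists have equal length and can be numbered so that $xx_k$ and $yy_k$ have the same type. Extend the first list to a list $x_1,\dots,x_w$ of all neighbours of $x$.

Let $s>w$ be a power of $2$. Take disjoint copies $\Gamma^0$, $\Gamma'_\alpha$, $\Gamma''_\alpha$ $(\alpha\in\mathbb Z_{s-1})$ of $\Gamma$. Partition their vertices into the following classes.

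- The class $X$ consists of $(x,\Gamma^0)$ and all $(x,\Gamma'_\alpha)$.
- The class $Y$ consists of $(y,\Gamma^0)$ and all $(x,\Gamma''_\alpha)$.
- For $\alpha\in\mathbb Z_{s-1}$ and $1\le k\le w$, take the class $\{(x_k,\Gamma'_\alpha),(x_k,\Gamma''_{\alpha+k})\}$. If $k\le p$ and $\alpha=k$, replace it by the two classes
$$\{(x_k,\Gamma'_k),(y_k,\Gamma^0)\}\quad\text{and}\quad\{(x_k,\Gamma^0),(x_k,\Gamma''_{2k})\}.$$
- Every remaining vertex is a class by itself.

No class contains two vertices of one copy, so no edge lies inside a class.

Any two classes are joined by at most one edge. Indeed, two such edges would belong to different copies that meet both classes. Since $s-1$ is odd and at least $w$, the only pairs of copies meeting more than one common class are $(\Gamma^0,\Gamma'_k)$ and $(\Gamma^0,\Gamma''_{2k})$ with $k\le p$. Each such pair meets exactly two common classes. These classes contain the vertices $x,y_k$, respectively $y,x_k$, of $\Gamma^0$, which are not adjacent.

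The classes $X$ and $Y$ have size $s$ and are joined by an edge of type $+1$. Every other class is joined either to neither of them, or to both by edges of the same type. The second case occurs for the classes in the third item and for the common neighbours of $x,y$ in $\Gamma^0$.

Glue the corresponding direct sum of copies of $W$, using these classes for both rows and columns. By (2), two joined classes $c,c'$ give a block $F_{cc'}/\sqrt{|c||c'|}$, where $F_{cc'}$ is a $\pm1$-matrix. Here $F_{c'c}=\pm F_{cc'}^T$, the sign being the type of the edge. All other blocks vanish.

Next conjugate by the matrix that is $G$ on $X\cup Y$ and the identity elsewhere. The resulting $f$-matrix $B$ has the following entries.

- On $X\cup Y$, formula (1) gives a symmetric matrix with entries in $\{0,\pm1/s\}$ and diagonal entries $\pm1/s$.
- Between $X\cup Y$ and an adjacent class $c$, the entries are those of $(F_{Xc}\pm F_{Yc})/\sqrt{2s|c|}$. They lie in $\{0,\pm\sqrt{2/(s|c|)}\}$. The opposite block is, up to sign, the transpose, because the two edge types agree.
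- Between two other classes $c,c'$, the entries lie in $\{0,\pm1/\sqrt{|c||c'|}\}$.

Apply Lemma 2(a), giving $X\cup Y$ the weight $2$ and each other class $c$ the weight $s/|c|$. In all three cases the nonzero entries of $B_{ij}O_iO_j^T$ are $\pm1/s$. So $W_1=(sB_{ij}O_iO_j^T)$ is an undirected weighing $f$-matrix of weight $s^2w$, and it has loops.

For $W_0$, apply Lemma 2(a) to the index set of $W$, giving every singleton the weight $s$. With the resulting matrices $O_i$, put $W_0=(sW_{ij}O_iO_j^T)$.

**Step 3.** *Filling in the zeros.*

We use the following consequence of a theorem of Barber, Kühn, Lo and Osthus [BKLO, Theorem 1.2].

> For every $r$-regular simple graph $\Delta$, $r\ge1$, there are $\varepsilon>0$ and $q_0$ with the following property. Let a simple graph have $q\ge q_0$ vertices and minimum degree at least $(1-\varepsilon)q$. If its degrees are divisible by $r$ and its number of edges is divisible by that of $\Delta$, then its edges can be partitioned into copies of $\Delta$.

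Let $r$ be the common weight of $W_0$ and $W_1$, let $v_0,v_1$ be their orders, and let $\Gamma_0,\Gamma_1$ be their graphs. Number the vertices of $\Gamma_1$ by $1,\dots,v_1$ so that the loops are at $1,\dots,\lambda$. Let $h$ now be a large Hadamard order divisible by $v_0\lambda$. Put $q=rh$ and $N=q/\lambda$, so that $rv_0\mid N$.

On the $q$-set $\Omega=\mathbb Z_N\times\{1,\dots,\lambda\}$, place a copy of $\Gamma_1$ for each $g\in\mathbb Z_N$ by the map

$$i\longmapsto\bigl(g+2^i,\ \min(i,\lambda)\bigr).$$

For $N>2^{v_1+1}$ the differences $2^i-2^j$ $(i\ne j)$ are distinct and nonzero modulo $N$. So the maps are injective and the copies are edge-disjoint. Each point $a\in\Omega$ carries exactly one loop and lies in $b_a\le v_1$ copies.

The uncovered pairs form a simple graph with degrees $q-rb_a\ge q-rv_1$, all divisible by $r$. It has $(q^2-rv_1N)/2$ edges, a multiple of $rv_0/2$. For large $h$ it therefore decomposes into copies of $\Gamma_0$.

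Form the direct sum of one $W_0$ or $W_1$ for each copy used, and classify its indices by their images in $\Omega$. The block of every ordered pair of classes, equal or not, contains exactly one nonzero entry, which is $\pm1$. Every row has $r$ nonzero entries, so every class has size $q/r=h$.

By (2), gluing gives an $f$-matrix with all entries $\pm1/h$. A scalar multiple of it is flat. Its order $rh^2$ can be arbitrarily large. ∎

### Proof of the Corollary

(a) The primitive $k$th roots of unity sum to $0$ if $k$ is not squarefree, and to $\pm1$ otherwise. Theorem B therefore gives existence. The case $k=4$ is impossible, since $U^2\ne-I$ for flat $U$.

Let $k$ be squarefree, and let $U$ be flat of order $n$ with $\Phi_k(U)=0$. An odd power of $U$ is $\pm I$, so $n$ is a square. Thus $U$ is rational and its characteristic polynomial is a power of $\Phi_k$. Now (3) gives $n\le\varphi(k)^2$.

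(b) A conjugate of an eigenvalue of a flat matrix $U$ is an eigenvalue of $U$ or of $-U$, so it has modulus $1$. Conversely, let $g$ be the minimal polynomial of the given number, and apply Theorem B to $(-1)^{\deg g}g(x)g(-x)(x^2-1)$.

(c) Necessity follows because $U$ is real and $|\operatorname{tr}U|/n\le n^{-1/2}$. Conversely, approximate the given measure by conjugation-invariant probability measures $\nu_j$ with rational masses, each supported on finitely many points of $\mathbb Q(i)$ on the circle. Their means $\tau_j$ are rational and tend to $0$.

Add mass $|\tau_j|$ at $1$ or $-1$ to cancel the mean, add mass $1/j$ at both $1$ and $-1$, and renormalise. The new measures have the same limit. Each is the root distribution of a rational polynomial satisfying conditions 1–4. ∎

## 5. Proof of Theorem C

### Changing the entries of a matrix of vectors

Let $E$ be a finite-dimensional $\mathbb Q$-vector space. For square matrices $Z,Z'$ with entries in $E$, write $Z\rightsquigarrow Z'$ if $Z'=O(Z\otimes I)O'$ for real orthogonal matrices $O,O'$. The product is computed in $E\otimes_{\mathbb Q}\mathbb R$. This relation is transitive.

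**Proposition 3.** Let $Z$ be a nonzero matrix of order $N$ over $E$. Let $F\subset E\setminus\{0\}$ be finite, and suppose that

$$\frac1N\sum_{i,j}Z_{ij}\otimes Z_{ij}=\sum_{v\in F}\lambda_v\,v\otimes v\quad\text{in }E\otimes_{\mathbb Q}E,\tag{4}$$

with positive rational $\lambda_v$. Then $Z\rightsquigarrow Z'$ for a matrix $Z'$ all of whose entries lie in $\pm\delta F$, for a single rational $\delta>0$.

*Proof.* By (4), a linear functional vanishes on $F$ exactly when it vanishes on the entries of $Z$. So we may assume that both sets span $E$.

Let $\mathcal V$ be the $\mathbb Q$-space generated by symbols $[v]$ $(v\in E)$ subject to $[cv]=c^2[v]$ for $c\in\mathbb Q$. It has one coordinate for each line of $E$, so we can speak of nonnegative elements and of their supports. The *profile* of a matrix $Z$ of order $N$ is

$$\pi(Z)=\frac1N\sum_{i,j}[Z_{ij}].$$

We use two operations, each an instance of $\rightsquigarrow$.

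*Splitting.* Choose a nonzero representative on each line in the support of $\pi(Z)$. Write the nonzero entries as $Z_{ij}=\pm a_{ij}\delta_0v$, where $v$ is a representative, $a_{ij}$ is a positive integer, and $\delta_0>0$ is a fixed rational.

Apply Lemma 2(b) to the disjoint union of the row set and the column set, with the value $1$ on all other pairs. The matrix $(Z_{ij}O_iO_j^T)$ has the same profile as $Z$, because each $O_iO_j^T$ is orthogonal. Every nonzero entry of it is $\pm\delta$ times a representative, where $\delta=\delta_0/M$.

*Merging.* Partition the nonzero positions of $Z$ into $r$ cells of size one or two, labelled by $\mathbb Z_r$. Let $c_{ij}$ be the label of position $(i,j)$, chosen arbitrarily if $Z_{ij}=0$. Let $c_j=(c_{ij})_i\in\mathbb Z_r^N$, and let $e_i\in\mathbb Z_r^N$ be the $i$th unit vector. Choose $u$ so that $s=uNr^N$ is a Hadamard order.

Take a direct sum of copies of $Z$ indexed by

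$$(g,h,\tau,x,y)\in\mathbb Z_r^N\times\mathbb Z_r^N\times\mathbb Z_r\times\mathbb Z_u\times\mathbb Z_u.$$

Put row $i$ and column $j$ of this copy in the classes

$$(a,\alpha,x)=\bigl(g+e_i,\ \tau+(g+e_i)\cdot h,\ x\bigr),\qquad(b,\beta,y)=\bigl(h+c_j,\ g\cdot c_j-\tau,\ y\bigr).$$

A member of a given row class is specified freely by $(i,h,y)$, and a member of a given column class by $(j,g,x)$. So all classes have size $s$.

We have $a\cdot b-\alpha-\beta=c_{ij}$. For fixed $(i,j)$, the map $(g,h,\tau,x,y)\mapsto(a,b,\alpha,x,y)$ is a bijection. Hence the block of the classes $(a,\alpha,x)$ and $(b,\beta,y)$ contains each entry of the cell labelled $a\cdot b-\alpha-\beta$ exactly once, and no other nonzero entry.

Now glue. By (2), a cell with the single entry $v$ gives blocks with all entries $\pm v/s$. A cell with entries $v,w$ gives blocks in which half the entries are $\pm(v+w)/s$ and half are $\pm(v-w)/s$. A one-element cell therefore contributes to the profile as before. A two-element cell changes the profile by $\rho(v,w)/N$, where

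$$\rho(v,w)=\tfrac12[v+w]+\tfrac12[v-w]-[v]-[w].$$

*Moves.* For linearly independent $v,w$ and rational $\epsilon$, call $\pi\mapsto\pi+\epsilon\rho(v,w)$ a *move* if both sides are nonnegative. Moves are reversible.

Every move from $\pi(Z)$ is realised by some $Z'$ with $Z\rightsquigarrow Z'$. Since $\rho(v+w,v-w)=-2\rho(v,w)$, we may assume $\epsilon>0$. Split with $v$ and $w$ among the representatives. Then take copies until the order $N'$ makes $\epsilon N'/\delta^2$ an integer. By nonnegativity there are at least this many entries $\pm\delta v$, and at least this many entries $\pm\delta w$. Form this many cells with one entry of each kind, let all other cells be singletons, and merge.

*Connectivity.* We claim that $\pi=\pi(Z)$ and $\pi'=\sum\lambda_v[v]$ are joined by a finite sequence of moves.

A linear functional on $\mathcal V$ that kills every $\rho(v,w)$ defines a function $E\to\mathbb Q$ satisfying the parallelogram law. By the Jordan–von Neumann polarisation argument, this function is a quadratic form. By (4), the functional therefore kills $\pi'-\pi$. So $\pi'-\pi$ is a finite rational combination of elements $\rho(v,w)$. Let $\mathcal L$ be the finite set of lines involved in these elements or in the support of $\pi'$.

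If the lines of $v$ and $w$ are in the support of a nonnegative element, a sufficiently small move adds the lines of $v\pm w$ and removes none. Call this an *enlarging move*. Starting from a support that spans $E$, enlarging moves can add any prescribed finite set of lines. Use them three times.

1. Enlarge $\pi$ to $\pi_1$, whose support contains $\mathcal L$.
2. Enlarge $\pi'$ to $\pi_2$, whose support contains that of $\pi_1$.
3. Apply the sequence of pairs $(v,w)$ from stage 2 to $\pi_1$, with sufficiently small positive coefficients, to obtain $\pi_3$. This is possible because the support of $\pi_1$ contains that of $\pi'$.

Then $\pi_2$ and $\pi_3$ have the same support. Moreover $\pi_2-\pi_3=\sum_\nu\epsilon_\nu\rho_\nu$, a finite sum in which each $\rho_\nu$ involves only lines of that support. The coordinates at these lines are bounded away from zero on the segment from $\pi_3$ to $\pi_2$. So for a large integer $T$ we can perform the list of moves $\epsilon_\nu\rho_\nu/T$ a total of $T$ times without losing positivity. This takes $\pi_3$ to $\pi_2$, and reversing stage 2 takes $\pi_2$ to $\pi'$. The claim follows.

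We can thus reach a matrix with profile $\pi'$. Split it using representatives from $F$, and merge with all cells singletons. No zero entry remains, and all entries have the required form. ∎

### The morphisms

The necessity of $(*)$ is proved in [EO2, Section 2]. Assume $(*)$, with $\ell$ even.

For each prime power $p^e$ exactly dividing $k$, condition $(*)$ gives $y_0,\dots,y_{p-1}\in\mu_\ell$ with sum zero: concatenate subgroups of $\mu_\ell$ of prime order. Define a function on $\mathbb Z_{p^e}$ by $j\mapsto y_{\lfloor j/p^{e-1}\rfloor}$ for $0\le j<p^e$. Let $z:\mathbb Z_k\to\mu_\ell$ be the product of these functions, using the Chinese remainder theorem.

The function $z$ sums to zero on every coset of every subgroup of prime order. Its Fourier expansion is therefore

$$z_j=\sum_\omega b_\omega\omega^j,\qquad\sum_\omega|b_\omega|^2=1,$$

where $\omega$ runs over the primitive $k$th roots of unity.

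Let $\mathbb K=\mathbb Q(\mu_\ell)$ and $E=\mathbb K^{\mathbb Z_k}$. Define a random vector $v\in E$ by $v_j=\xi z_{uj+c}$, where $\xi\in\mu_\ell$, $u\in\mathbb Z_k^\times$ and $c\in\mathbb Z_k$ are independent and uniform. Let $F$ be its set of values and $\lambda_v$ their probabilities. Averaging first over $c$ and then over $u$ gives

$$\sum_{v\in F}\lambda_v\,v_i\overline{v_j}=\frac1{\varphi(k)}\sum_\omega\omega^{i-j}.\tag{5}$$

By Lemma 1 there is a rational orthogonal matrix $U$ with characteristic polynomial $\Phi_k^4$. Put $Z^{(j)}=\bigoplus_{\xi\in\mu_\ell}\xi U^j$ for $j\in\mathbb Z_k$. Regard $Z=(Z^{(j)})_j$ as one matrix, of order $N$ say, with entries in $E$. Then

$$\frac1N\sum_{a,b}Z^{(i)}_{ab}\,\overline{Z^{(j)}_{ab}}=\frac{\operatorname{tr}U^{i-j}}{4\varphi(k)}=\frac1{\varphi(k)}\sum_\omega\omega^{i-j}.\tag{6}$$

We now verify (4). Its $(i,j)$ coordinate is an identity in $\mathbb K\otimes_{\mathbb Q}\mathbb K$. It suffices to check this identity under the maps $a\otimes b\mapsto\sigma(a)\sigma'(b)$, for all pairs of embeddings $\sigma,\sigma':\mathbb K\to\mathbb C$.

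Both weighted families of vectors are invariant under multiplication by $\mu_\ell$. If $\sigma'\ne\bar\sigma$, the character $\xi\mapsto\sigma(\xi)\sigma'(\xi)$ of $\mu_\ell$ is nontrivial, so both sides vanish. If $\sigma'=\bar\sigma$, the two sides are the images of (5) and (6) under $\sigma$, so they agree.

Proposition 3 now applies. Since $-1\in\mu_\ell$, it gives real orthogonal $O,O'$ and $\delta>0$ such that every matrix

$$M_j=\delta^{-1}O(Z^{(j)}\otimes I)O'\qquad(j\in\mathbb Z_k)$$

has all its entries in $\mu_\ell$. Let $m$ be their order. We have $M_iM_j^*=\delta^{-2}V^{i-j}$, where $V$ is orthogonally similar to a direct sum of copies of $U$. In particular $\delta^{-2}=m$ and $\Phi_k(V)=0$.

Let $\zeta=e^{2\pi\sqrt{-1}/k}$ and map $\zeta^j\mapsto M_j$. Suppose $(\zeta^{h_{ac}})\in\mathrm{BH}(n,k)$. The $(a,b)$ block of the Gram matrix of its image is

$$m\sum_cV^{h_{ac}-h_{bc}}.$$

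For $a=b$ this is $mnI$. For $a\ne b$, the polynomial $\sum_cx^{(h_{ac}-h_{bc})\bmod k}$ vanishes at $\zeta$. It is therefore divisible by $\Phi_k$, and the block is zero. So the image lies in $\mathrm{BH}(mn,\ell)$.

Finally, every prime is a sum of 2s and 3s, so $(*)$ always holds for $\ell=6$. ∎

## References

[BKLO] B. Barber, D. Kühn, A. Lo, D. Osthus, *Edge-decompositions of graphs with high minimum degree*, Adv. Math. 288 (2016), 337–385; arXiv:1410.5750.

[C] R. Craigen, *Constructing weighing matrices by the method of weaving*, J. Combin. Des. 3 (1995), 1–13.

[CCL] B. Compton, R. Craigen, W. de Launey, *Unreal BH(n,6)'s and Hadamard matrices*, Des. Codes Cryptogr. 79 (2016), 219–229.

[EO1] R. Egan, P. Ó Catháin, *Morphisms of Butson classes*, Linear Algebra Appl. 577 (2019), 78–93.

[EO2] R. Egan, P. Ó Catháin, *On complete morphisms of Butson Hadamard matrices*, arXiv:2610.28394 (2026).

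[EOS] R. Egan, P. Ó Catháin, E. Swartz, *Spectra of Hadamard matrices*, Australas. J. Combin. 73 (2019), 501–512; arXiv:1807.04238.

[K] H. Kharaghani, *New class of weighing matrices*, Ars Combin. 19 (1985), 69–72.

[OP] P. R. J. Östergård, W. T. Paavola, *Mappings of Butson-type Hadamard matrices*, Discrete Math. 341 (2018), 2387–2397.

[OS] P. Ó Catháin, E. Swartz, *Homomorphisms of matrix algebras and constructions of Butson-Hadamard matrices*, arXiv:1904.10771 (2019).

[W] R. F. Werner, *All teleportation and dense coding schemes*, J. Phys. A 34 (2001), 7081–7094.
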